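\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tPsi}{\widetilde{\Psi}}

\begin{document}

\title{Quantum Invariant, Eichler Integral, and Four Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hikami expressed the SU(2) Witten--Reshetikhin--Turaev invariant of a
Seifert homology sphere with four singular fibers through limiting values of
Eichler integrals. We give a short proof. The terms left out of the
Lawrence--Rozansky sum have a double pole, but their numerators add up to
products of four factors, each of which vanishes by parity. One Gaussian
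integral then gives the limit. We also show that the original formula lacks
a term for $\Sigma(2,3,5,p)$ with $p\geq 31$, and we supply it.
\end{abstract}

\maketitle

\section{Introduction}

The SU(2) Witten--Reshetikhin--Turaev (WRT) invariant $\tau_N(\mathcal M)$ of
a 3-manifold~\cite{Witten,RT} gives a rigorous meaning to the Chern--Simons
partition function,
\begin{equation*}
  Z_{N-2}(\mathcal M)=\sqrt{\frac{2}{N}}\,\sin\Bigl(\frac{\pi}{N}\Bigr)\,
  \tau_N(\mathcal M),
  \qquad \tau_N(S^3)=1 .
\end{equation*}
Lawrence and Zagier~\cite{LZ} found that for the Poincar\'e sphere it is
essentially the limit of an Eichler integral as $\tau\to1/N$. Hikami extended
this to Brieskorn spheres~\cite{H3}, to four singular fibers~\cite{H4}, and
to any number of fibers~\cite{HM}. His argument for four fibers rests on
Gauss sum reciprocity and on identities for Bernoulli polynomials.

Such formulas are now viewed as radial limit theorems for homological blocks.
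For Seifert homology spheres they were proved in this form by Fuji, Iwaki,
Murakami and Terashima~\cite{FIMT} and, under a parity assumption, by
Andersen and Misteg{\aa}rd~\cite{AM}. There are extensions to other Lie
algebras~\cite{MuT}, to plumbed manifolds~\cite{Mu1,Mu2}, and to all roots of
unity~\cite{AHLMSS}.

The most direct proofs known to us are those of Refs.~\cite{FIMT,MuT}.
Following Lawrence--Zagier and Hikami, they damp the series by $\E^{-nx}$ and
complete the square in a Gauss sum. Two tasks remain. First, certain terms
with poles must be shown to contribute nothing. Both papers expand these
terms over sign vectors and prove that the resulting Gauss sums do not depend
on the signs. Ref.~\cite{FIMT} uses reciprocity and a bijection built in an
appendix, and Ref.~\cite{MuT} uses a Chinese remainder decomposition and a
change of sign. Second, $\E^{-nx}$ must be exchanged for $\E^{-n^2t}$. This
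is done by Mellin transforms in Ref.~\cite{FIMT}, and by the
Euler--Maclaurin type expansion of Ref.~\cite{Mu1} in Ref.~\cite{MuT}.

Our aim is a simpler proof of the four-fiber formula, Theorem~4 in the arXiv
version of Ref.~\cite{H4}. We keep the completion of the square and shorten
both remaining tasks. For the first we do not expand over signs or compare
Gauss sums. We factor the singular terms fiber by fiber and count four zeros
against a double pole. The factorization is the last step in the derivation
of the Lawrence--Rozansky formula (see Ref.~\cite[\S2]{HM}) read backwards,
and the use of a sign change is in the spirit of Ref.~\cite{MuT}. For the
second task we need no asymptotic expansion, only dominated convergence in a
Gaussian integral. Comparisons of summation methods of this kind go back to
Cartwright (see Ref.~\cite[Appendix~V]{Hardy}), and a related contour
integral appears in Ref.~\cite{AM}.

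Throughout, $p_1,\dots,p_4\geq2$ are pairwise coprime, $P=p_1p_2p_3p_4$, and
$\Sigma(\vec p\,)=\Sigma(p_1,p_2,p_3,p_4)$ is the Seifert homology sphere
whose surgery coefficients $p_j/q_j$ satisfy
\begin{equation}
  \label{homology}
  \sum_{j=1}^4\frac{q_j}{p_j}=\frac1P .
\end{equation}

Section~\ref{sec:prelim} fixes notation and states the two results that we
quote. Section~\ref{sec:main} contains the theorem and its proof. In
Section~\ref{sec:examples} we check it on examples, and show that our
correction for $\Sigma(2,3,5,p)$ is necessary. We close with some comments.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Witten--Reshetikhin--Turaev Invariant}

Fix $N\geq2$ and put $\omega=\E^{\pi\I/(2PN)}$. The sequence $\omega^{k^2}$
has period $2PN$, and Gauss's classical evaluation reads
\begin{equation*}
  g:=\sum_{k \bmod 2PN}\omega^{-k^2}=\sqrt{2PN}\,\E^{-\pi\I/4}.
\end{equation*}
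We use the $2\pi\I$-periodic function
\begin{equation*}
  G(x)=\frac{\prod_{j=1}^4 2\sinh(Px/p_j)}{\bigl(2\sinh(Px)\bigr)^2}
\end{equation*}
and the normalized invariant
\begin{equation*}
  W_N=\E^{\frac{2\pi\I}{N}\left(\frac{\phi}{4}-\frac12\right)}
  \bigl(\E^{\frac{2\pi\I}{N}}-1\bigr)\,\tau_N\bigl(\Sigma(\vec p\,)\bigr),
  \qquad
  \phi=3-\frac1P+12\sum_{j=1}^4 s\Bigl(\frac{P}{p_j},p_j\Bigr),
\end{equation*}
where $s(\cdot,\cdot)$ is the Dedekind sum. As in Ref.~\cite{H4}, the
starting point is the following evaluation of the surgery formula.

\begin{prop}[Lawrence--Rozansky~\cite{LR}]
  We have
  \begin{equation}
    \label{LR}
    W_N=\frac{1}{2g}\sum_{\substack{k \bmod 2PN\\ N\nmid k}}
    \omega^{-k^2}\,G\Bigl(\frac{\pi\I k}{PN}\Bigr).
  \end{equation}
\end{prop}

\subsection{Eichler Integrals}

For $\eps\in\{\pm1\}^4$ we write
\begin{equation*}
  m_\eps=\sum_{j=1}^4\eps_j\frac{P}{p_j},
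  \qquad
  [\eps]=\eps_1\eps_2\eps_3\eps_4 .
\end{equation*}
Clearly $m_{-\eps}=-m_\eps$, $[-\eps]=[\eps]$ and $|m_\eps|<2P$. Reduction
modulo each $p_j$ shows that $m_\eps$ is coprime to $P$, and that
$P\nmid(m_\eps-m_{\eps'})/2$ for $\eps\neq\eps'$. So the $m_\eps$ are
distinct modulo $2P$. For $P\nmid a$ define
\begin{equation*}
  \chi(n)=
  \begin{cases}
    [\eps] & \text{if } n\equiv m_\eps \bmod 2P,\\
    0 & \text{otherwise,}
  \end{cases}
  \qquad
  \psi^{(a)}(n)=
  \begin{cases}
    \pm1 & \text{if } n\equiv\pm a \bmod 2P,\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation*}
These are the functions $\chi_{2P}^{(p_1-1,1,1,1)}$ and $\psi_{2P}^{(a)}$ of
Ref.~\cite{H4}; for the first, replace $\eps_1$ by $-\eps_1$ in the
definition given there. The Eichler integrals of the associated theta series,
of weights $1/2$ and $3/2$, are
\begin{equation*}
  \tPhi(\tau)=\sum_{n\geq1}n\,\chi(n)\,q^{\frac{n^2}{4P}},
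  \qquad
  \tPsi^{(a)}(\tau)=\sum_{n\geq1}\psi^{(a)}(n)\,q^{\frac{n^2}{4P}},
\end{equation*}
with $q=\E^{2\pi\I\tau}$ and $\operatorname{Im}\tau>0$. A value at $1/N$
means the limit along $\tau=1/N+\I t$ as $t\searrow0$. On this line
\begin{equation}
  \label{radial}
  q^{\frac{n^2}{4P}}=\omega^{n^2}\E^{-n^2s^2},
  \qquad s=\sqrt{\pi t/(2P)} .
\end{equation}

\section{Quantum Invariant and Eichler Integrals}
\label{sec:main}

\begin{theorem}
  \label{thm:main}
  The limits $\tPhi(1/N)$ and $\tPsi^{(a)}(1/N)$ exist, and
  \begin{equation}
    \label{main}
    W_N=\frac{1}{4P}\,\tPhi(1/N)
    -\frac{1}{4P}\sum_{a=1}^{P-1}a\,\chi(a)\,\tPsi^{(a)}(1/N)
    +\frac12\,R(1/N),
  \end{equation}
  where $R=\sum_{m_\eps>P}[\eps]\,\tPsi^{(2P-m_\eps)}$. Explicitly:
  \begin{itemize}
  \item if $\sum_j1/p_j<1$, then $R=0$;
  \item if $\sum_j1/p_j>1$ and $\vec p$ is not as in the next item, then
    $R=\tPsi^{(2P-\sum_jP/p_j)}$;
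  \item if $\{p_1,\dots,p_4\}=\{2,3,5,p\}$ with $p\geq31$, then
    $R=\tPsi^{(29p-30)}-\tPsi^{(29p+30)}$.
  \end{itemize}
\end{theorem}

The first two items are Hikami's two formulas. In Ref.~\cite{H4} the second
is asserted whenever $\sum_j1/p_j>1$, which omits $\tPsi^{(29p+30)}$ in the
third case. We show in Section~\ref{sec:correction} that this term cannot be
dropped.

The proof uses two lemmas. The first treats the terms $k=Nb$ that are absent
from eq.~\eqref{LR}.

\begin{lemma}
  \label{lem:zeros}
  The function
  \begin{equation*}
    S(x)=\sum_{b \bmod 2P}\E^{-\frac{\pi\I Nb^2}{2P}}\,
    G\Bigl(x+\frac{\pi\I b}{P}\Bigr)
  \end{equation*}
  is holomorphic at $x=0$, and $S(0)=0$.
\end{lemma}

\begin{proof}
  By eq.~\eqref{homology} the $b$-th term is
  $\bigl(2\sinh(Px)\bigr)^{-2}\prod_jf_j(b,x)$, where
  \begin{equation*}
    f_j(b,x)=2\,\E^{-\frac{\pi\I Nq_jb^2}{2p_j}}
    \sinh\frac{Px+\pi\I b}{p_j}
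  \end{equation*}
  has period $2p_j$ in $b$. Write $b=\delta+2r$ with $\delta\in\{0,1\}$ and
  $r \bmod P$. The Chinese remainder theorem gives
  \begin{equation*}
    S(x)=\frac{1}{\bigl(2\sinh(Px)\bigr)^{2}}\sum_{\delta=0,1}\;
    \prod_{j=1}^4\Bigl(\,\sum_{r \bmod p_j}f_j(\delta+2r,x)\Bigr).
  \end{equation*}
  Each bracket vanishes at $x=0$, because $f_j(b,0)$ is odd in $b$ and
  $b\mapsto-b$ permutes the residues modulo $2p_j$ of a given parity. Four
  zeros against a double pole leave $S(x)=O(x^2)$.
\end{proof}

\begin{lemma}
  \label{lem:gauss}
  Suppose that $A(x)=\sum_{n\geq1}a_n\E^{-nx}$ converges absolutely for
  $\operatorname{Re}x>0$ and extends holomorphically to $x=0$. Then
  $\sum_{n\geq1}a_n\E^{-n^2s^2}\to A(0)$ as $s\searrow0$.
\end{lemma}

\begin{proof}
  Let $\Gamma$ be the path $y=u+\I(1+|u|/2)$, $u\in\mathbb R$. The function
  $\E^{-y^2}$ decays rapidly on $\Gamma$ and between $\Gamma$ and
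  $\mathbb R$. By Cauchy's theorem,
  $\int_\Gamma\E^{-y^2+2\I nsy}\,\mathrm dy=\sqrt\pi\,\E^{-n^2s^2}$ for
  $n\geq0$. Since $|\E^{2\I nsy}|\leq\E^{-2ns}$ on $\Gamma$, we may sum under
  the integral:
  \begin{equation*}
    \sum_{n\geq1}a_n\E^{-n^2s^2}
    =\frac{1}{\sqrt\pi}\int_\Gamma\E^{-y^2}A(-2\I sy)\,\mathrm dy .
  \end{equation*}
  The points $x=-2\I sy$ lie in the closed sector
  $|\operatorname{Im}x|\leq2\operatorname{Re}x$. There $A$ is bounded: it is
  continuous on the compact part $\operatorname{Re}x\leq1$, and at most
  $\sum|a_n|\E^{-n}$ in modulus on the rest. Dominated convergence finishes
  the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The numerator of $G$ is $\sum_\eps[\eps]\,\E^{-m_\eps x}$, and
  $\bigl(2\sinh(Px)\bigr)^{-2}=\sum_{r\geq0}r\,\E^{-2Prx}$ for
  $\operatorname{Re}x>0$. As $|m_\eps|<2P$, multiplying out gives
  \begin{equation}
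    \label{coeff}
    G(x)=\sum_{n\geq1}c(n)\,\E^{-nx},
    \qquad
    c(n)=\sum_{\eps:\ m_\eps\equiv n \bmod 2P}[\eps]\,\frac{n-m_\eps}{2P}.
  \end{equation}
  We compute the limit of $\Theta(\tau)=\sum_{n\geq1}c(n)\,q^{n^2/(4P)}$ at
  $1/N$ in two ways.

  Completing the square gives
  $\sum_{k \bmod 2PN}\omega^{-k^2-2kn}=g\,\omega^{n^2}$, and therefore
  \begin{equation*}
    \sum_{n\geq1}c(n)\,\omega^{n^2}\E^{-nx}
    =\frac1g\sum_{k \bmod 2PN}\omega^{-k^2}\,
    G\Bigl(x+\frac{\pi\I k}{PN}\Bigr).
  \end{equation*}
  The terms with $N\mid k$ add up to $S(x)/g$, which vanishes at $x=0$ by
  Lemma~\ref{lem:zeros}. The others are holomorphic at $x=0$, where they add
  up to $2W_N$ by eq.~\eqref{LR}. Lemma~\ref{lem:gauss} and
  eq.~\eqref{radial} now give
  \begin{equation}
    \label{limit}
    \Theta(1/N)=2\,W_N .
  \end{equation}

  On the other hand, pairing $\eps$ with $-\eps$ in eq.~\eqref{coeff} gives
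  \begin{equation}
    \label{decomp}
    2P\,\Theta=\tPhi-\sum_{m_\eps>0}[\eps]\,m_\eps\,\tPsi^{(m_\eps)} .
  \end{equation}
  The sequence $\psi^{(a)}(n)\,\omega^{n^2}$ is odd and has period $L=2PN$,
  so its sum over a period is zero. Its generating function
  $(1-\E^{-Lx})^{-1}\sum_{n=1}^{L}\psi^{(a)}(n)\,\omega^{n^2}\E^{-nx}$ is
  thus holomorphic at $x=0$, and $\tPsi^{(a)}(1/N)$ exists by
  Lemma~\ref{lem:gauss}. Then $\tPhi(1/N)$ exists by eqs.~\eqref{limit}
  and~\eqref{decomp}.

  It remains to move the indices in eq.~\eqref{decomp} into $(0,P)$. If
  $0<m_\eps<P$, put $a=m_\eps$; the summand is $a\,\chi(a)\,\tPsi^{(a)}$. If
  $m_\eps>P$, put $a=2P-m_\eps$; since $\tPsi^{(m_\eps)}=-\tPsi^{(a)}$, the
  summand is $a\,\chi(a)\,\tPsi^{(a)}-2P\,[\eps]\,\tPsi^{(a)}$. These eight
  values of $a$ form the support of $\chi$ in $(0,P)$, so eq.~\eqref{main}
  follows.

  Finally we list the $\eps$ with $m_\eps>P$. The vector $(1,1,1,1)$
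  qualifies exactly when $\sum_j1/p_j>1$. Any other needs at least three plus
  signs, as $\frac12+\frac13<1$, and the only pairwise coprime triple with
  reciprocal sum above $1$ is $\{2,3,5\}$. If $p$ is the fourth index, the
  condition is $\frac{31}{30}-\frac1p>1$, that is, $p\geq31$. In that case
  $[\eps]=-1$ and $2P-m_\eps=29p+30$.
\end{proof}

\section{Examples}
\label{sec:examples}

Let $\zeta=\E^{2\pi\I/N}$ and suppose that $N\mid P$. Then
$\omega^{(a+2Pr)^2}=\omega^{a^2}\zeta^{ar}$, so the series to which we
applied Lemma~\ref{lem:gauss} are geometric series and their derivatives. For
$0<a<P$ coprime to $P$ we obtain
\begin{equation}
  \label{closed}
  \tPsi^{(a)}(1/N)=\frac{2\,\omega^{a^2}}{1-\zeta^a},
  \qquad
  W_N=-\sum_{m_\eps>0}\frac{[\eps]\,\omega^{m_\eps^2}}{4\sin^2(\pi m_\eps/N)} .
\end{equation}

\subsection{$\Sigma(2,3,5,7)$}

Here $\phi=949/210$. The positive $m_\eps$ are $23,47,103,247$ with
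$[\eps]=1$, and $37,107,163,187$ with $[\eps]=-1$. For $N=14$,
eq.~\eqref{closed} gives
\begin{equation*}
  Z_{12}=-\frac{2\sin\frac{3\pi}{14}-\sin\frac{5\pi}{14}-\sin\frac{\pi}{14}}
  {4\sqrt7\,\sin^2\frac{5\pi}{14}}=-0.01437482\ldots,
\end{equation*}
which is the value tabulated in Ref.~\cite{H4}.

\subsection{$\Sigma(2,3,5,p)$ with $p\geq31$}
\label{sec:correction}

By eq.~\eqref{closed} we have $\tPsi^{(29p+30)}(1/3)\neq0$. Hence the formula
without this term fails at $N=3$ for every manifold of the family.

For instance let $p=31$, so that $\phi=-20459/930$. The positive $m_\eps$ are
$1,311,559,991$ with $[\eps]=1$, and $61,371,619,931$ with $[\eps]=-1$. For
$N=3$, eq.~\eqref{closed} gives $W_3=\omega\,(\zeta-1)$. This means
$\tau_3=1$, as it must be for an integral homology sphere~\cite{KM}. Omitting
$\tPsi^{(929)}$ would give $\tau_3=1-\zeta/3$.

\section{Discussions}

Equation~\eqref{limit} is the four-fiber case of the radial limit theorem of
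Refs.~\cite{FIMT,AM}, and decompositions like eq.~\eqref{decomp} for any
number of fibers are given in Ref.~\cite{MaT}. What we add is the shorter
argument and the correction in the third case of Theorem~\ref{thm:main}. The
argument shows why the singular terms disappear. With $M$ singular fibers,
the proof of Lemma~\ref{lem:zeros} finds $M$ zeros against a pole of order
$M-2$, so two zeros are always left over.

The large-$N$ expansion in Ref.~\cite{H4} is deduced from the four-fiber
formula by applying the nearly modular property to each Eichler integral. For
$\Sigma(2,3,5,p)$ with $p\geq31$, the expansion of
$-\frac12\tPsi^{(29p+30)}(1/N)$ has to be added to it. The integral $\tPhi$,
which is responsible for the leading term and for the relation with lattice
points, is not affected.

\end{document}
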